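\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large Sharp stability in the inverse resonance problem\\ for the Schr\"odinger operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We study the equation $-y''+q(x)y=z^2y$ on the half-line with the Dirichlet condition, and ask how accurately the zeros of the Jost function in a disc $|z|\le R$ determine $q$. Let $q_1,q_2$ lie in a ball of $L_1(0,a)$, let $\|q_2-q_1\|_p\le D$ with $1<p\le\infty$, and let the zeros in the disc coincide. We prove that the largest possible value of $\max_x|\int_x^a(q_2-q_1)|$ is asymptotically equal to
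$$D\Big(\frac{2(3-1/p)}{\pi}\,\frac{\log R}{R}\Big)^{1-1/p},\qquad R\to\infty .$$
We also find the exact asymptotics for superexponentially decaying potentials. If the zeros are known with an error $\varepsilon$, a term $C\varepsilon^\alpha$ is added, uniformly in $R$, and we determine the best exponent $\alpha$.

\bigskip
{\bf 1. Introduction.}

A resonance of a Schr\"odinger operator describes a decaying state, and its distance from the real axis gives the rate of decay; see \cite{DZ} for the general theory. On the half-line the full set of eigenvalues and resonances determines a compactly supported potential \cite{K1,MSW}, and stability with respect to the full set was studied in \cite{K2}. A measurement gives only the points in a disc $|z|\le R$, and only with some error $\varepsilon$.

Stability for such data was proved by Marletta, Shterenberg and Weikard \cite{MSW}. For $q_1,q_2$ in a ball of $L_1(0,a)$ with $\|q_2-q_1\|_p\le D$ they estimated the maximum modulus of
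$$U(x)=\int_x^\infty(q_2(t)-q_1(t))\,dt .$$
For exact data and $1<p\le2$ their bound is $O\big((\log R)^{\frac{2p-2}{2p-1}}R^{-\frac{(p-1)^2}{6p(2p-1)}}\big)$. Geynts and Shkalikov \cite{GS} improved it to $O\big(R^{-(1-\eta)\frac{p-1}{3p-2}}\big)$ for $1<p\le\infty$ and any $\eta>0$, which is the best bound known to us. There are analogues of \cite{MSW} for the whole line \cite{B} and for the Robin condition \cite{S}. An extension to superexponentially decaying potentials was announced in \cite{G}.

We determine the exact asymptotics of the worst error, both for compactly supported and for superexponentially decaying potentials (Theorems \ref{th1} and \ref{th2}). For $p=2$, for instance, the exponents $1/36$ of \cite{MSW} and $1/4-\eta$ of \cite{GS} become $1/2$. The factor $\log R$ cannot be removed, but it is present only in a thin layer near $x=0$. We also obtain the sharp dependence on $\varepsilon$, and estimates in other norms (Theorem \ref{th3}).

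Let $q$ be a complex potential with $(1+x)q\in L_1(0,\infty)$. For $\im z\ge0$ the Jost solution $y_q(x,z)$ of
$$-y''+q(x)y=z^2y,\qquad x\ge0,$$
is the one that behaves like $e^{izx}$ as $x\to\infty$. The Jost function is $\psi_q(z)=y_q(0,z)$. For the potentials considered below it is entire. Its zeros in the upper half-plane give the Dirichlet eigenvalues, and the other zeros are the resonances. Zeros are always counted with multiplicity. An index $j$ refers to the potential $q_j$, and $q_0=0$.

We write $\cL f(s)=\int f(t)e^{-st}dt$ and $\|f\|_{(M)}=\int|f(t)|e^{Mt}dt$. A function on the half-line is extended by zero, but its derivative is taken on $t>0$ only.

\bigskip
{\bf 2. Preliminary estimates.}

Fix $a,Q>0$ and $1<\gamma\le\infty$, and put
$$W(x)=\exp\big((x/a)^\gamma\big),\qquad \|q\|_W=\int_0^\infty|q|W\,dx,\qquad \nu=\frac{\gamma}{\gamma-1}.$$
For $\gamma=\infty$ we agree that $\nu=1$, $W=1$ on $[0,a]$ and $W=\infty$ on $(a,\infty)$. This is the case of potentials supported in $[0,a]$. Throughout, $\|q_j\|_W\le Q$. The letters $C,c$ denote positive constants, which in this section depend only on $a,\gamma,Q$.

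Let $\sigma_q(x)=\int_x^\infty|q|$. Since $\int_0^xW\le CW(x)$, we have
\begin{equation}\label{sigma}
\sigma_q\le\|q\|_W/W,\qquad \|\sigma_q\|_W\le C\|q\|_W,\qquad \|\sigma_q\|_{(M)}\le\|q\|_{(M)}/M\quad(M>0).
\end{equation}
We use the following classical fact; see \cite[Lemma 3.1.1]{M} and \cite{L}, and for this form \cite[Theorem 1, Lemma 1]{GS} and \cite[Section 2]{MSW}.

\begin{theoremA}
For $i,j\in\{0,1,2\}$ there is a continuous kernel $K_{ij}$ such that $y_j(x,z)=y_i(x,z)+\int_x^\infty K_{ij}(x,t)y_i(t,z)\,dt$. The function $B_{ij}(u,v)=2K_{ij}(v-u,v+u)$, $0\le u\le v$, satisfies $|B_{ij}(u,v)|\le C\sigma_{q_j-q_i}(v)$ and
\begin{equation}\label{B}
B_{ij}(u,v)=\int_v^\infty(q_j-q_i)+\int_0^u dr\int_v^\infty\big(q_j(t-r)-q_i(t+r)\big)B_{ij}(r,t)\,dt .
\end{equation}
\end{theoremA}

It is convenient to use the variable $s=-2iz$. Put
$$b_j(t)=B_{0j}(t,t),\qquad b=b_2-b_1,\qquad \Psi_j(s)=\psi_j(is/2)=1+\cL b_j(s).$$
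Part (b) of the next lemma is a weighted version of the Volterra argument of \cite[Section 5]{MSW}.

\begin{lemma}\label{l1}
{\rm(a)} We have $-b_j'=q_j+N(q_j)$, where the map $N$ takes real functions to real functions, $N(0)=0$, and
\begin{equation}\label{N}
|N(q_2)-N(q_1)|\le C\big(\|q_2\|_1\,\sigma_{q_2-q_1}+\|q_2-q_1\|_{(1)}\,\sigma_{q_1}\big).
\end{equation}
{\rm(b)} $\|U-b\|_\infty+\|U\|_1\le C\|b\|_{(2Q)}$.
\end{lemma}

\begin{proof}
Composition of the transformation operators gives
\begin{equation}\label{comp}
K_{02}(x,t)-K_{01}(x,t)=K_{12}(x,t)+\int_x^tK_{12}(x,y)K_{01}(y,t)\,dy .
\end{equation}
Hence $|B_{02}-B_{01}|(u,v)\le C\sigma_{q_2-q_1}(v)+C\|q_2-q_1\|_{(1)}\sigma_{q_1}(v)$. Setting $u=v$ in \eqref{B} and differentiating, we find
$$N(q_j)(v)=\int_0^vq_j(v-r)B_{0j}(r,v)\,dr-\int_v^\infty q_j(t-v)B_{0j}(v,t)\,dt,$$
and (a) follows.

Let $k(v)=B_{12}(v,v)$. By \eqref{comp} with $x=0$ we have $|k(v)-b(v)|\le C\sigma_{q_1}(v)\int_0^v|k|$. Gronwall's inequality gives $\|k\|_1\le C\|b\|_1$, and therefore
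$$\|k-b\|_\infty+\|k\|_{(2Q)}\le C\|b\|_{(2Q)}.$$
Put $J(v)=\int_v^\infty\max_u|B_{12}(u,t)|\,dt$. Subtracting from \eqref{B} the same equation with $u=v$, we get $|B_{12}(u,v)-k(v)|\le2QJ(v)$. Thus $-J'\le|k|+2QJ$. Since $e^{2Qv}J(v)\to0$ as $v\to\infty$, it follows that $J(0)\le\|k\|_{(2Q)}$. Finally $U(v)=B_{12}(0,v)$, so $\|U-k\|_\infty\le2QJ(0)$ and $\|U\|_1\le J(0)$.
\end{proof}

The next lemma will be used to construct examples. For compactly supported potentials, a global description of the Jost functions is due to Korotyaev \cite{K1}.

\begin{lemma}\label{l2}
Let $F$ be real and $\|F\|_W\le c$. Then there is a real potential $q$ with $\|q\|_W\le Q$ such that
$$\psi_q(is/2)=1+\frac{\cL F(0)-\cL F(s)}{s},\qquad \|q-F\|_1+\|q-F\|_\infty\le C\|F\|_W^2 .$$
\end{lemma}

\begin{proof}
By \eqref{sigma} and \eqref{N}, the map $q\mapsto F-N(q)$ is a contraction of the ball $\|q\|_W\le2\|F\|_W$ of real functions into itself. For its fixed point $q_1=q$ we have $b_1(t)=\int_t^\infty F$ and $|q-F|=|N(q)|\le C\|q\|_1\sigma_q$.
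\end{proof}

\begin{lemma}\label{l3}
Let $M_1=2Q+3$ and $d=\|q_2-q_1\|_{(M_1)}$, so that $d\le C$. Then
$$\|b'\|_{(M_1)}+\|b\|_{(M_1)}+\sup_t e^{M_1t}|b(t)|\le Cd,\qquad |\cL b(s)|\le\frac{Cd}{1+|s|}\quad(\re s\ge-M_1).$$
The same holds for $b_j$ with $1$ in place of $d$. Moreover, $|\Psi_j(s)|\le C\exp(C|s|^\nu)$ in $\mathbb C$, and
\begin{equation}\label{count}
\sum_{\Psi_j(s)=0}(1+\delta|s|)^{-\nu-1}\le C\delta^{-\nu},\qquad 0<\delta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $b'$ follows from \eqref{sigma} and \eqref{N}. The other bounds for $b$ follow by integration, and those for $\cL b$ by integration by parts. The growth estimate follows from $|b_j|\le C/W$. Jensen's formula, centred at a point $s_0\in[0,C]$ with $|\Psi_j(s_0)|\ge1/2$, shows that $\Psi_j$ has at most $C(1+r)^\nu$ zeros in $|s|\le r$. This implies \eqref{count}.
\end{proof}

\bigskip
{\bf 3. The problem and the a priori conditions.}

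Fix also $p\in(1,\infty]$, $D>0$ and $\kappa\in[0,2]$. A pair of potentials is \emph{admissible} if
$$\|q_1\|_W\le Q,\qquad\|q_2\|_W\le Q,\qquad\|q_2-q_1\|_p\le D .$$
We call the zeros of $\psi_1$ and $\psi_2$ \emph{$(R,\varepsilon)$-close} if some zeros $z$ of $\psi_1$ can be matched one-to-one with zeros $z'$ of $\psi_2$ so that every zero of either function in the disc $|z|\le R$ is matched, and
\begin{equation}\label{close}
|z-z'|\le\varepsilon\,(1+|z|)^{\kappa/2}(1+|z'|)^{\kappa/2}.
\end{equation}
The case $\kappa=0$ covers the hypothesis of \cite{MSW}. The case $\kappa=2$ covers the hypothesis $|1/z-1/z'|<\varepsilon$ of \cite{GS}. For $\varepsilon=0$ the zeros in the disc coincide.

We want to find
$$\omega(R,\varepsilon)=\sup\|U\|_\infty,$$
where the supremum is over admissible pairs with $(R,\varepsilon)$-close zeros. The answer involves the numbers
$$\theta=1-\frac1p,\qquad \ell_R=\frac{2(1+\nu+\theta)}{\pi}\,\frac{\log R}{R},\qquad \alpha=\frac{\theta}{\nu+\kappa+\theta}.$$
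From now on the constants may also depend on $p$ and $\kappa$. They depend on $D$ only in Theorem \ref{th1} and Section 7.

\bigskip
{\bf 4. The method.}

In \cite{MSW,GS} the difference $\psi_2-\psi_1$ is estimated through Hadamard products. We work instead with the inverse Laplace transform $A$ of $\log(\Psi_2/\Psi_1)$. This function is close to $U$, and $tA(t)$ is a sum of exponentials over the zeros. The latter fact is a version of the Poisson formula for resonances \cite{Z,DZ}. We shall average it against a kernel whose Laplace transform is negligible outside the disc.

\begin{lemma}\label{l4}
There is a constant $c_1\in(0,1/4]$ with the following property. For every pair $q_1,q_2$ one can choose $M\in[2Q+1,2Q+2]$ so that $\Psi_1\Psi_2$ has no zeros with $|\re s+M|\le2c_1$, and $|\Psi_j|\ge c$ in the strip $S=\{|\re s+M|\le c_1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l3} there is a constant $r_0$ such that $|\Psi_j-1|\le1/2$ for $\re s\ge-M_1$, $|s|\ge r_0$. So this half-plane contains at most $C$ zeros, and $M$ and $c_1$ exist by the pigeonhole principle.

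If the lower bound failed, there would be Jost functions $\Psi^{(n)}$ and points $s_n\to s_*$ such that $\Psi^{(n)}(s_n)\to0$, while $\Psi^{(n)}$ has no zeros within distance $c_1$ of $s_n$. By Montel's theorem a subsequence converges to an entire function. The limit vanishes at $s_*$ but not at $r_0$, which contradicts Hurwitz's theorem.
\end{proof}

Let $Z_j$ be the set of zeros of $\Psi_j$ with $\re s<-M$.

\begin{lemma}\label{l5}
Let the zeros be $(R,\varepsilon)$-close, with $R\ge C$ and $\varepsilon\le c$. Then points of $Z_1$ are matched only with points of $Z_2$ and conversely. There is a locally absolutely continuous function $A$ on $[0,\infty)$ such that
\begin{gather}
\|A\|_\infty+\|A\|_{(M)}\le C,\qquad\|A'\|_{(M)}\le Cd,\label{A1}\\
\|U-A\|_\infty+\|U\|_1\le C\big(\|A\|_{(M)}+\varepsilon\big).\label{A2}
\end{gather}
If $\phi\in L_1(0,\infty)$ and $\cL\phi(w)$ decreases faster than any power of $|w|$ in $\re w\ge0$, then
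\begin{equation}\label{trace}
\int_0^\infty t\phi(t)A(t)\,dt=\sum_{s\in Z_1}\cL\phi(-s)-\sum_{s\in Z_2}\cL\phi(-s).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Definition of $A$.} The zeros with $\re s>-M$ lie in $|s|<r_0$, so they are all matched. By \eqref{close}, the partner of such a zero lies within distance $C\varepsilon<c_1$ of it, hence on the same side of $S$. These zeros therefore form at most $C$ pairs $\zeta_i,\zeta_i'$, where $\Psi_1(\zeta_i)=\Psi_2(\zeta_i')=0$. Write
$$\frac{\Psi_2(s)}{\Psi_1(s)}=e^{g_+(s)}\prod_i\frac{s-\zeta_i'}{s-\zeta_i},$$
where $g_+$ is holomorphic and $O(1/|s|)$ in $\re s\ge-M-c_1$. In $S$ the product equals $e^{g_-}$, where
$$g_-(s)=\sum_i\int_{\zeta_i}^{\zeta_i'}\frac{du}{u-s}=\cL A_-(s),\qquad A_-(t)=\mathbf 1_{t<0}\sum_i\int_{\zeta_i}^{\zeta_i'}e^{ut}du .$$
Clearly $\|A_-\|_{(M)}\le C\varepsilon$.

The function $g=g_++g_-$ tends to zero at both ends of $S$. So for $|\im s|\ge r_0$ it equals $\log(1+\cL b_2)-\log(1+\cL b_1)$, with principal values. Also $|g'|\le Cd$ in $S$, by Lemmas \ref{l3} and \ref{l4} and Cauchy's estimate. Taylor's formula for $|\im s|\ge r_0$, and integration of $g'$ in the rest of $S$, give
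$$\big|g-\cL b+\tfrac12\cL b\,(\cL b_1+\cL b_2)\big|\le Cd\,(1+|s|)^{-3},\qquad s\in S .$$
Inverting the transform along the two edges of $S$, we obtain $g=\cL\widetilde A$, where
$$\widetilde A=b-\tfrac12\,b*(b_1+b_2)+E,\qquad |E(t)|+|E'(t)|\le Cd\,e^{-Mt-c_1|t|}\quad(t\in\mathbb R).$$
By the Paley--Wiener theorem, $\widetilde A=A_-+A$, where $A$ vanishes for $t<0$ and $\cL A=g_+$. Lemma \ref{l3} now gives \eqref{A1}. It also shows that $\|\widetilde A\|_{(M)}\le C$, $\|tA\|_{(M)}<\infty$ and $|\widetilde A(t)|\le Ce^{-Mt}$.

\emph{Proof of \eqref{A2}.} We have $\cL b=\Psi_1(e^g-1)$. Hence $b=Y+b_1*Y$, where $Y=\sum_{k\ge1}\widetilde A^{*k}/k!$. Since $e^{Mt}\widetilde A$ and $e^{Mt}b_1$ are bounded by $C$, Young's inequality gives
$$\|b\|_{(M)}+\sup_{t>0}|b(t)-A(t)|\le C\|\widetilde A\|_{(M)}\le C(\|A\|_{(M)}+\varepsilon).$$
It remains to apply Lemma \ref{l1}(b).

\emph{Proof of \eqref{trace}.} Laplace inversion for $\phi$ and Fubini's theorem yield
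$$\int_0^\infty t\phi A\,dt=-\frac1{2\pi i}\int_{\re s=-M}\cL\phi(-s)\,g_+'(s)\,ds .$$
By Hadamard's theorem, with $m=\lfloor\nu\rfloor$ and some polynomial $P$,
$$g_+'(s)=P(s)+\sum_{\zeta\in Z_2}\frac{(s/\zeta)^m}{s-\zeta}-\sum_{\zeta\in Z_1}\frac{(s/\zeta)^m}{s-\zeta}.$$
On the line of integration $|\zeta|\le C(1+|s|)|s-\zeta|$. So the general term is at most $C(1+|s|)^{m+1}|\zeta|^{-m-1}$, and we may integrate termwise. Closing the contour to the left gives \eqref{trace}.
\end{proof}

\bigskip
{\bf 5. Averaging kernels.}

We call a real function $\varphi$ on $(0,\infty)$ an \emph{$(\ell,\delta,\lambda)$-kernel} for the radius $R$ if
\begin{gather*}
\int\varphi\,dt=1,\qquad\int t\varphi\,dt\ge\frac\ell2,\qquad\int|\varphi|\,|t-\ell|^jdt\le C_*\delta^j\quad(j=0,1,2),\\
|\cL\varphi(w)|\le\lambda\quad\text{for }\re w\ge0,\ |w|\ge2R .
\end{gather*}
Here $C_*\ge2$ is an absolute constant, fixed in the proof of Lemma \ref{l8}. The property is preserved when $\delta$ increases. The position $\ell$ of the kernel will determine the thickness of the boundary layer.

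\medskip
{\bf 5.1. A change of the Laplace variable.}

The following function is the source of the factor $2/\pi$, in the lower bound as well as in the upper bound.

\begin{lemma}\label{l6}
For $0<\eta<1/2$ there is a real polynomial $\Phi$ in $1/(s+3)$ such that $\Phi(0)=0$, $\Phi'(0)=1$, and
\begin{itemize}
\item[\rm(i)] $\re\Phi\ge0$ for $\re s\ge0$, and $|\Phi(i\xi)|\ge c_\eta\min(1,|\xi|)$ for real $\xi$;
\item[\rm(ii)] $\re\Phi\ge(1-\eta)\pi/4$ for $\re s\ge0$, $|s|\ge1$;
\item[\rm(iii)] $\re\Phi\ge-(1+\eta)\pi/4$ for $|s|\le1-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the branch of $\arctan w=\frac1{2i}\log\frac{1+iw}{1-iw}$ that vanishes at $0$ and is holomorphic on the Riemann sphere cut along $\{|w|=1,\ \re w\le0\}$. Then
$$\re\arctan w=\tfrac12\arg\big(1-|w|^2+2i\re w\big),\qquad-\pi/2<\arg<3\pi/2 .$$
For $0<y<\eta$ put $\Phi_0(s)=(1+y^2)(\arctan(s+y)-\arctan y)$. This function is holomorphic near the compact set
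$$K=\{\re s\ge0\}\cup\{|s|\le1-\eta\}\cup\{\infty\},$$
and $\Phi_0(s)=s+O(s^2)$ at $0$. For small $y$ the formula for the real part gives (ii) and (iii) for $\Phi_0$, with $\eta/2$ in place of $\eta$ on the right-hand sides. It also gives $\re\Phi_0(i\xi)\ge c_\eta\xi^2/(1+\xi^2)$.

Write $\Phi_0=\frac{3s}{s+3}+\big(\frac s{s+3}\big)^2h$, where $h$ is holomorphic near $K$. The complement of $K$ is connected and contains $-3$. By Runge's theorem, $h$ can be approximated uniformly on $K$ by polynomials in $1/(s+3)$, which can be taken real by symmetry. Define $\Phi$ by replacing $h$ with a sufficiently good approximation. Then (ii) and (iii) hold, and the lower bound for $\re\Phi(i\xi)$ persists with a smaller constant. This bound, the maximum principle and the equality $\Phi'(0)=1$ give (i).
\end{proof}

\begin{lemma}\label{l7}
Let $f\in C_0^\infty(0,\infty)$ be real. For real $n\ge1$ the formula
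\begin{equation}\label{fn}
\cL f_n(s)=\Big(1+\frac s{3n}\Big)^{-2}\,\cL f\big(n\Phi(s/n)\big)
\end{equation}
defines a real continuous function $f_n$ that vanishes for $t\le0$. We have $\int f_n=\int f$, and $\sup_{t>0}(1+t)^4|f_n(t)-f(t)|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{fn} is holomorphic for $s\ne-3n$, real on the real axis and $O(|s|^{-2})$ at infinity. This gives the first assertion. Setting $s=0$ gives the equality of the integrals.

As $n\to\infty$, the right-hand side tends to $\cL f(s)$ locally uniformly. Each derivative of $\cL f$ is $O((1+|w|)^{-2})$ in $\re w\ge0$. Each derivative of positive order of $\xi\mapsto n\Phi(i\xi/n)$ is bounded uniformly in $n$. By (i), each derivative of $\cL f_n(i\xi)$ is therefore bounded by a constant, independent of $n$, times
$$(1+|\xi|/n)^{-2}\big(1+\min(n,|\xi|)\big)^{-2}\le(1+|\xi|)^{-2}.$$
Hence all these derivatives converge in $L_1(d\xi)$, and $t^j(f_n-f)\to0$ uniformly for each $j$.
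\end{proof}

{\bf 5.2. Two families of kernels.}

We shall also use the Ehrenpreis cutoffs \cite[Sections 1.3, 1.4]{H}. For an integer $n\ge1$, let $\vartheta_n$ be the convolution of the indicator of $[-\frac34,\frac34]$ with $n+1$ uniform probability densities on the centred interval of length $\frac1{2(n+1)}$. This is an even $C^n$ function supported in $[-1,1]$. It equals $1$ on $[-\frac12,\frac12]$, and $|\vartheta_n^{(j)}|\le(8n)^j$ for $0\le j\le n$.

\begin{lemma}\label{l8}
{\rm(a)} Let $0<\eta<1/2$. If $R\ell\ge C_\eta$, there is an $(\ell,\eta\ell,\lambda)$-kernel with $\lambda=e^{-(1-\eta)\pi R\ell/2}$.

{\rm(b)} Let $m>0$. If $R\ge C_m$, there is an $(\ell,1/R,R^{-m})$-kernel with $\ell\le C_m\log R/R$.
\end{lemma}

\begin{proof}
(a) Take $f\in C_0^\infty(1,1+\eta)$ with $f\ge0$ and $\int f=1$. Put $n=2R\ell$ and $\varphi(t)=\ell^{-1}f_n(t/\ell)$. For large $n$ we have $\int(1+t)^2|f_n-f|\le\eta^2$, which gives the conditions on the moments. Since $|\cL f(w)|\le e^{-\re w}$ for $\re w\ge0$, the bound for $\cL\varphi$ follows from \eqref{fn} and (ii).

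(b) Fix a real even Schwartz function $\Theta$ with $\int\Theta=1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Then $|\Theta^{(j)}|\le C2^{-j}$ for all $j$. Put $n=\lceil2(m+1)\log R\rceil$, $\ell=16n/R$ and
$$\varphi(t)=c_nR\,\Theta\big(R(t-\ell)\big)\,\vartheta_n\big((t-\ell)/\ell\big),$$
where $c_n\to1$ is chosen so that $\int\varphi=1$. Then $\int t\varphi=\ell$, and the other conditions on the moments hold with a constant $C_*$ that depends only on $\Theta$. Leibniz' rule gives $|\varphi^{(n)}|\le CR^{n+1}$. Integrating by parts $n$ times, we get $|\cL\varphi(w)|\le Cn2^{-n}\le R^{-m}$ for $\re w\ge0$, $|w|\ge2R$.
\end{proof}

\bigskip
{\bf 6. Estimate of the function $U$.}

\begin{lemma}\label{l9}
Let the zeros be $(R,\varepsilon)$-close, with $R\ge C$ and $\varepsilon\le c$. Suppose that an $(\ell,\delta,\lambda)$-kernel exists with $\ell,\delta\le c$, and put
$$\cE=\lambda\delta^{-\nu-1}+\varepsilon\delta^{-\nu-\kappa}.$$
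Then $\|U\|_1\le C(\ell+\delta+\cE)$. If $D_p=\|q_2-q_1\|_p$ is finite, then for all $x\ge0$
\begin{equation}\label{key}
|U(x)|\le D_p(\ell-x)_+^\theta+C\big(D_p\delta^\theta+D_p\ell^{1+\theta}+d\delta+\cE\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\beta\in C_0^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. Let $\phi$ be the convolution of the given kernel with $\delta^{-1}\beta(\cdot/\delta)$, and let $\tau=\int t\phi\,dt$. Then
$$\int\phi=1,\qquad c(\ell+\delta)\le\tau\le\ell+C\delta,\qquad\int|\phi|\,|t-\tau|^jdt\le C\delta^j\quad(0\le j\le2).$$
For $x\ge0$ put $\phi_x(t)=\phi(t)(x+t)/(x+\tau)$. This function has integral $1$. Its modulus is at most $\phi^*(t)=|\phi(t)|(1+|t-\tau|/\tau)$, and
\begin{equation}\label{star}
\int\phi^*(t)|t-\tau|^jdt\le C\delta^j\qquad(0\le j\le1).
\end{equation}

\emph{Step 1.} With $e_x=e^{-(M+2c_1)x}$, we claim that
\begin{equation}\label{avg}
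\Big|\int\phi_x(t)A(x+t)\,dt\Big|\le Ce_x\cE .
\end{equation}
Apply \eqref{trace} to $\phi(\cdot-x)$. The left-hand side is $x+\tau$ times the integral in \eqref{avg}. The terms on the right are the values of $H(w)=e^{-xw}\cL\phi(w)$ at the points $w=-s$, which lie in the half-plane $\re w\ge M+2c_1>1$. In this half-plane
$$|H(w)|+\frac{|H'(w)|}{x+\tau}\le Ce_x(1+\delta|w|)^{-\nu-3}.$$

An unmatched zero has $|w|>2R$, so the bound for $H(w)$ gains a factor $\lambda$. By \eqref{count}, these zeros contribute at most $Ce_x\lambda\delta^{-\nu}\le Ce_x(x+\tau)\lambda\delta^{-\nu-1}$.

Let $w,w'$ be a matched pair with $|w|\le|w'|$. By \eqref{close}, $|w-w'|\le C\varepsilon|ww'|^{\kappa/2}$. If $|w-w'|\le|w|/2$, the bound for $H'$ gives
\begin{equation}\label{pair}
|H(w)-H(w')|\le Ce_x(x+\tau)\,\varepsilon\delta^{-\kappa}(1+\delta|w|)^{-\nu-1}.
\end{equation}
Otherwise $|w'|\le3|w-w'|$, whence $1\le C\varepsilon|w|^{\kappa-1}$. As $\varepsilon$ is small, this forces $\kappa>1$, and then $1\le C\varepsilon\tau\delta^{-\kappa}(1+\delta|w|)$. Now \eqref{pair} follows from the bound for $H$. Summing \eqref{pair} by means of \eqref{count}, we obtain \eqref{avg}.

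\emph{Step 2.} By \eqref{avg},
$$|A(x+\tau)|\le Ce_x\cE+\int\phi^*(t)\,|A(x+t)-A(x+\tau)|\,dt .$$
Multiply by $e^{Mx}$ and integrate over $x>0$. For $t\ge0$ we have
$$\int_0^\infty e^{Mx}|A(x+t)-A(x+\tau)|\,dx\le|t-\tau|\,\|A'\|_{(M)}.$$
So \eqref{A1} and \eqref{star} give $\|A\|_{(M)}\le C(\tau\|A\|_\infty+d\delta+\cE)$. Since $\varepsilon\le\cE$, the bound for $\|U\|_1$ follows from \eqref{A1} and \eqref{A2}. Also $\|A\|_\infty\le\|U\|_\infty+\|U-A\|_\infty$, and $\tau$ is small. Hence \eqref{A2} gives
\begin{equation}\label{UA}
\|U-A\|_\infty\le C\big(\tau\|U\|_\infty+d\delta+\cE\big).
\end{equation}

\emph{Step 3.} By H\"older's inequality, $|U(t)-U(t')|\le D_p|t-t'|^\theta$. Put $X=D_p\delta^\theta+d\delta+\cE$. From \eqref{star}, \eqref{avg} and \eqref{UA} we get
$$|U(x+\tau)|\le\Big|\int\phi_x(t)U(x+t)\,dt\Big|+CD_p\delta^\theta\le C(X+\tau\|U\|_\infty).$$
On $[0,\tau]$ we compare $U$ with $U(\tau)$. Thus for all $x\ge0$
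$$|U(x)|\le D_p(\tau-x)_+^\theta+C(X+\tau\|U\|_\infty).$$
In particular $\|U\|_\infty\le2D_p\tau^\theta+CX$. Substituting this back and using $\tau\le\ell+C\delta$, we obtain \eqref{key}.
\end{proof}

\begin{theorem}\label{th1}
There are a constant $C$ and a function $\chi(R)$, depending only on $a,\gamma,Q,p,D,\kappa$, such that $\chi(R)\to0$ as $R\to\infty$ and the following holds. If an admissible pair has $(R,\varepsilon)$-close zeros, where $R\ge2$ and $\varepsilon\ge0$, then
\begin{equation}\label{main}
\Big|\int_x^\infty(q_2-q_1)\,dt\Big|\le D(\ell_R-x)_+^\theta+\chi(R)\,\ell_R^\theta+C\varepsilon^\alpha,\qquad x\ge0 .
\end{equation}
For $x\ge C\log R/R$ the left-hand side is at most $C(R^{-\theta}+\varepsilon^\alpha)$.
\end{theorem}

\begin{proof}
Since $|U|\le2Q$, we may assume that $R$ is large and $\varepsilon$ is small. Put $m=1+\nu+\theta$ and $\delta_\varepsilon=\varepsilon^{1/(\nu+\kappa+\theta)}$. If $\lambda=R^{-m}$ and $\delta\ge\max(1/R,\delta_\varepsilon)$, then $\cE\le2\delta^\theta$.

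Fix $\eta\in(0,1/2)$ and put $\ell=\ell_R/(1-\eta)$, $\delta=\eta\ell+\delta_\varepsilon$. For $R\ge R_\eta$, Lemma \ref{l8}(a) provides an $(\ell,\delta,R^{-m})$-kernel, and we have $\delta\ge1/R$ and $\ell^{1+\theta}\le\delta^\theta$. By \eqref{key},
$$|U(x)|\le D(\ell-x)_+^\theta+C\delta^\theta\le D(\ell_R-x)_+^\theta+C\eta^\theta\ell_R^\theta+C\varepsilon^\alpha,$$
where $C$ does not depend on $\eta$. Letting $\eta$ tend to zero slowly enough as $R\to\infty$, we obtain \eqref{main}.

For the last assertion, apply \eqref{key} to the kernel of Lemma \ref{l8}(b) with $\delta=1/R+\delta_\varepsilon$, and note that $\ell^{1+\theta}\le CR^{-\theta}$.
\end{proof}

\bigskip
{\bf 7. Sharpness of the estimate.}

The Jost functions in the main examples are polynomials in the Laplace transform of a function with short support. Put $\|F\|_*=\|F\|_W+\|F\|_\infty$.

\begin{lemma}\label{l10}
Let $V$ be absolutely continuous on $[0,\infty)$ and vanish for $t\ge h$, where $h\le1$. If $2\le k\le(a/h)^\nu$, then $V^{*k}$ is absolutely continuous on $[0,\infty)$, and
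$$\|(V^{*k})'\|_*\le4e^k\|V'\|_1^2\,\|V\|_1^{k-2}.$$
\end{lemma}

\begin{proof}
We have $(V^{*k})'=V(0)V^{*(k-1)}+V'*V^{*(k-1)}$ and $\|V\|_1\le\|V\|_\infty\le\|V'\|_1$. So the norms of $(V^{*k})'$ in $L_1$ and $L_\infty$ are at most $2\|V'\|_1^2\|V\|_1^{k-2}$. The support lies in $[0,kh]$, where $W\le e^k$ because $\nu(\gamma-1)=\gamma$. For $\gamma=\infty$ we simply have $kh\le a$.
\end{proof}

\begin{theorem}\label{th2}
{\rm(a)} As $R\to\infty$,
$$\omega(R,0)=(1+o(1))\,D\Big(\frac{2(1+\nu+\theta)}{\pi}\,\frac{\log R}{R}\Big)^{\theta}.$$

{\rm(b)} Uniformly in $R\ge2$ and $0\le\varepsilon\le1$,
$$\omega(R,\varepsilon)\asymp\Big(\frac{\log R}{R}\Big)^\theta+\varepsilon^\alpha .$$

{\rm(c)} For each $x_0\in(0,a)$ and all large $R$ there is an admissible pair with $(R,0)$-close zeros and $|U(x_0)|\ge c(x_0)R^{-\theta}$.

All the lower bounds are achieved by real potentials, with $q_1=0$ in {\rm(a)} and {\rm(c)}.
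\end{theorem}

For compactly supported potentials, $\alpha=\frac{p-1}{2p-1}$ when $\kappa=0$, and $\alpha=\frac{p-1}{4p-1}$ when $\kappa=2$.

\begin{proof}
The upper bounds are contained in Theorem \ref{th1}.

(a) Fix $\eta\in(0,1/2)$ and a real $f\in C_0^\infty(0,1)$ with $\|f\|_p<1$ and $\int f>1-\eta$. Constants in this part may depend on $\eta$ and $f$. Let $L\ge1$ be a bound for $|\Phi|$ in $\re s\ge-2$. Inverting \eqref{fn} along $\re s=-2n$ gives $|f_n(t)|\le Cne^{Ln-2nt}$, so $\int_L^\infty|f_n|e^{nt}dt\le C$. Together with (iii), this shows that $\widetilde f_n=f_n\mathbf 1_{[0,L]}$ satisfies
$$|\cL\widetilde f_n(s)|\le Ce^{(1+\eta)\pi n/4},\qquad|s|\le(1-\eta)n .$$
By Lemma \ref{l7}, $\widetilde f_n\to f$ uniformly.

Define $n$ and $\ell$ by
$$(1+\eta)\pi n/4=(1+\nu+\theta-\eta)\log R,\qquad 2R\ell=(1-\eta)n,$$
and put $G(t)=D\ell^{-1/p}\widetilde f_n(t/\ell)$ and $V(t)=\int_t^\infty G$. For $|s|\le2R$ we have $|\cL G(s)|\le C\ell^\theta R^{1+\nu+\theta-\eta}$. Since $\cL V(s)=(\cL G(0)-\cL G(s))/s$, the maximum principle gives
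\begin{equation}\label{LV}
|\cL V(s)|\le C(\log R)^\theta R^{\nu-\eta},\qquad|s|\le2R .
\end{equation}
Let $m=\lfloor(a/(L\ell))^\nu\rfloor\asymp(R/\log R)^\nu$ and
$$\Psi(s)=\sum_{k=0}^m\frac{(\cL V(s))^k}{k!}.$$
For $|w|\le m/10$, the Taylor polynomial of $e^w$ of degree $m$ differs from $e^w$ by at most $2(e/10)^{m+1}<|e^w|$. So by \eqref{LV}, $\Psi$ has no zeros in $|s|\le2R$ when $R$ is large.

The function $\Psi$ has the form required in Lemma \ref{l2}, with $F=G-\sum_{k=2}^m(V^{*k})'/k!$. Here $\|G\|_W=O(\ell^\theta)$, and $\|F-G\|_*=O(\ell^{2\theta})$ by Lemma \ref{l10}. Thus $\Psi=\Psi_2$ for a real potential $q_2$ with $\|q_2\|_W\le Q$ and $q_2=G+O(\ell^{2\theta})$ in $L_1\cap L_\infty$. Therefore
$$\|q_2\|_p\to D\|f\|_p<D,\qquad\int_0^\infty q_2\,dt=D\ell^\theta\Big(\int f+o(1)\Big).$$
For $q_1=0$ we have $\Psi_1\equiv1$, so the pair is admissible and its zeros are $(R,0)$-close. The ratio $\ell/\ell_R$ does not depend on $R$ and tends to $1$ as $\eta\to0$. This proves (a).

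(b) The function $\omega$ is nonincreasing in $R$ and nondecreasing in $\varepsilon$. In view of (a), it suffices to prove that $\omega(R,\varepsilon)\ge c\varepsilon^\alpha$ for all $R$ and small $\varepsilon$. Let
$$g_0(s)=c_0\,\frac{e^{-s}-1+s}{s^2},$$
where $c_0\in(0,1/2]$ is so small that $|g_0|<1/2$ for $|s|\le20$. The identity $g_0'=-g_0+(c_0-2g_0)/s$ shows that $|g_0'|\ge1/4$ wherever $1/2\le|g_0|\le2$.

For small $h>0$ put $V(t)=c_0h^{-1}(1-t/h)_+$, so that $\cL V(s)=g_0(hs)$. Put $k=\lfloor(a/h)^\nu\rfloor$, $\mu=Dh^{1+\theta}/(2c_0)$ and
$$\Psi(u,s)=P_u\big(g_0(hs)\big),\qquad P_u(w)=1+u\mu w-w^k,\qquad0\le u\le1 .$$
The functions $\Psi(0,\cdot)$ and $\Psi(1,\cdot)$ have the form required in Lemma \ref{l2}, with
$$F_1=(V^{*k})',\qquad F_2=F_1+\tfrac12Dh^{-1/p}\mathbf 1_{[0,h]}$$
respectively. Since $\|V\|_1\le1/4$, Lemma \ref{l10} gives $\|F_1\|_*\le Ch^{-2}(e/4)^k$. The corresponding real potentials therefore satisfy
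$$q_2-q_1=\tfrac12Dh^{-1/p}\mathbf 1_{[0,h]}+O(h^{2\theta})\quad\text{in }L_1\cap L_\infty .$$
For small $h$ they form an admissible pair with $U(0)\ge Dh^\theta/4$.

At a root $w$ of $P_u$ we have $1/2\le|w|\le2$ and $|w|^k\ge1/2$, hence $|P_u'(w)|\ge k/8$. So at every zero of $\Psi(u,\cdot)$,
$$|s|\ge20/h,\qquad|\partial_s\Psi|\ge hk/32,\qquad|\partial_u\Psi|\le2\mu .$$
By the implicit function theorem, the zeros are simple and move with speed $|ds/du|\le64\mu/(hk)\le Ch^{\nu+\theta}$. As the speed is bounded, each zero can be continued over the whole interval $0\le u\le1$, in both directions. This matches all zeros of $\Psi_1$ with all zeros of $\Psi_2$. Since $|z|,|z'|\ge10/h$, condition \eqref{close} holds with $\varepsilon=Ch^{\nu+\kappa+\theta}$. Choosing $h$ from this equality, we get $U(0)\ge c\varepsilon^\alpha$.

(c) Fix a real Schwartz function $f$ whose Fourier transform is supported in $1\le|\xi|\le2$, with $\int_0^\infty f\ne0$ and $\|f\|_p=D/2$. For each integer $n\ge1$ it has an $n$-fold primitive bounded by a constant independent of $n$. Let $h=\min(x_0,a-x_0)$, $n=\lceil R\rceil$, $\Lambda=TR$ with $T\ge1$, and
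$$F(t)=\Lambda^{1/p}f\big(\Lambda(t-x_0)\big)\,\vartheta_n\big((t-x_0)/h\big).$$
Integrating by parts $n$ times, we get for $|s|\le2R$
$$|\cL F(s)|\le C\Lambda e^{2aR}\Big(\frac{2R+8n/h}{\Lambda}\Big)^n .$$
Fix $T$ so large that this tends to zero as $R\to\infty$. Since $\|F\|_W=O(\Lambda^{-\theta})$, Lemma \ref{l2} gives a real potential $q_2=F+O(\Lambda^{-2\theta})$ in $L_1\cap L_\infty$. By the maximum principle, $\Psi_2$ has no zeros in $|s|\le2R$. The pair $0,q_2$ is admissible, and $U(x_0)=\Lambda^{-\theta}(\int_0^\infty f+o(1))$.
\end{proof}

\bigskip
{\bf 8. Estimates under other a priori conditions.}

Part (a) of the last theorem needs no condition on $q_2-q_1$. Part (b), with $m=1$, improves \cite[Theorem 3]{GS}, where the rate is $R^{-(1-\eta)\frac{r-1}{2r-1}\frac{p-1}{3p-2}}$ and it is assumed that $\int q_1=\int q_2$.

\begin{theorem}\label{th3}
Let $\|q_j\|_W\le Q$, and let the zeros be $(R,\varepsilon)$-close, where $R\ge2$ and $\varepsilon\ge0$.

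{\rm(a)} We have $\|U\|_1\le C\big(\log R/R+\varepsilon^{1/(1+\nu+\kappa)}\big)$.

{\rm(b)} Let $\gamma=\infty$, $m\in\mathbb N$, $1\le r\le\infty$ and $\rho=m-1/r>0$. Suppose that $q_2-q_1\in W_r^m(0,a)$ and $\|(q_2-q_1)^{(m)}\|_{L_r(0,a)}\le D'$. Then, with $C$ depending also on $m,r,D'$,
$$\|q_2-q_1\|_\infty\le C\Big(\Big(\frac{\log R}{R}\Big)^\rho+\varepsilon^{\rho/(2+\kappa+\rho)}\Big).$$

For $\varepsilon=0$ both estimates are sharp in order.
\end{theorem}

\begin{proof}
(a) Since $\|U\|_1\le C$, we may assume that $\delta=\log R/R+\varepsilon^{1/(1+\nu+\kappa)}$ is small. Lemma \ref{l8}(b) gives an $(\ell,\delta,R^{-2-\nu})$-kernel with $\ell\le C\delta$. Then $\cE\le C\delta$, and Lemma \ref{l9} applies.

(b) Let $v=q_2-q_1=-U'$. Scaling the Sobolev inequality to intervals of length $h$ gives
\begin{equation}\label{int}
\|v\|_\infty\le C\big(h^{-1}\|U\|_\infty+h^\rho D'\big),\qquad0<h\le a .
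\end{equation}
In particular $\|v\|_\infty\le C$, so we may assume that $\delta=\log R/R+\varepsilon^{1/(2+\kappa+\rho)}$ is small. Take an $(\ell,\delta,R^{-3-\rho})$-kernel with $\ell\le C\delta$, and use \eqref{key} with $p=\infty$. Here $d\le C\|v\|_\infty$ and $\cE\le C\delta^{1+\rho}$, so
$$\|U\|_\infty\le C\delta\|v\|_\infty+C\delta^{1+\rho}.$$
Substitute this into \eqref{int} with $h=T\delta$, where $T$ is a large constant. The term with $\|v\|_\infty$ is absorbed by the left-hand side, and $\|v\|_\infty\le C\delta^\rho$.

For sharpness, take $q_1=0$ and $q_2(x)=h^\rho f(x/h)$, where $h=\log R/(4R)$, and $\rho=-1$ in case (a). Here $f\in C_0^\infty(0,1)$ is a fixed small nonnegative function, $f\not\equiv0$. Then $b_2$ is bounded by $C$ and supported in $[0,h]$. Hence $|\Psi_2(s)-1|\le Che^{2Rh}<1$ for $|s|\le2R$ and large $R$. On the other hand, $\|U\|_1\asymp h$ in case (a), and $\|q_2\|_\infty\asymp h^\rho$ in case (b).
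\end{proof}

In the example with $\rho=-1$, the value $U(0)=\int f$ does not depend on $R$. So the condition $p>1$ in Theorem \ref{th1} cannot be dropped. We do not claim that the powers of $\varepsilon$ in Theorem \ref{th3} are optimal.

\end{document}
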